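\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Universal point sets for planar three-trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that all planar 3-trees with $n$ vertices can be drawn, with straight edges and without crossings, on one explicit set of $O(n^{3/2})$ points. This is the theorem of Fulek and T\'oth with its logarithmic factor removed. The proof is a single induction, in which splitting a triangle into three triangles corresponds to packing three intervals into an interval.
\end{abstract}

\section{Introduction}

A \emph{straight-line embedding} of a graph places its vertices at distinct points of the plane so that the segments representing the edges contain no other vertices and meet only at common endpoints. A point set $S$ is \emph{$n$-universal} for a class of planar graphs if each $n$-vertex member of the class has such an embedding with all vertices in $S$. Fulek and T\'oth~\cite{FT} constructed $n$-universal sets of size $O(n^{3/2}\log n)$ for planar 3-trees. We prove their theorem in a slightly stronger form.

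\begin{theorem}\label{thm:main}
Planar 3-trees admit an $n$-universal set of at most $16n^{3/2}+8n$ points, for all $n\in\mathbb{N}$.
\end{theorem}

With $k=\lceil\sqrt n\,\rceil$, the set is
\begin{equation}\label{eq:S}
S_n=\bigl\{\,(b,(4n)^a)\ :\ a,b\in\mathbb{Z},\ \ 0\le a<b\le 4n,\ \ (b-a\le 2k\ \text{ or }\ 2k\mid a+b)\,\bigr\}.
\end{equation}

Recall that a \emph{3-tree} is obtained from a triangle by repeatedly joining a new vertex to three mutually adjacent old ones. Every planar graph of treewidth at most three with $n\ge3$ vertices is a spanning subgraph of a planar 3-tree~\cite[Theorem~1]{KV}. So $S_n$ is $n$-universal for all these graphs as well, among them the 2-trees and the series-parallel graphs.

\paragraph{Related previous work.}
The grid drawings of de~Fraysseix, Pach and Pollack~\cite{FPP} and of Schnyder~\cite{Sch} give $n$-universal sets of size $O(n^2)$ for all planar graphs. Scheucher, Schrezenmaier and Steiner~\cite{SSS} showed that $(1.293-o(1))n$ points are necessary, already for planar 3-trees.

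Fulek and T\'oth~\cite{FT} use a sparse subset of a grid, stretched exponentially in one direction as in the work of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN}. They allocate a rectangle to each triangle and maintain three invariants through four cases. Their algorithm shifts previously placed vertices at certain ``hubs'', and draws small subgraphs by the method of~\cite{FPP}.

Bannister, Cheng, Devanny and Eppstein~\cite{BCDE} used canonical orderings and a similar stretching to reduce the problem for all planar graphs to finding superpatterns for $213$-avoiding permutations. Recently, Gordon~\cite{Gor} obtained universal sets of size $n\exp(O(\sqrt{\log n}))$ from this reduction. Gordon's theorem is stronger than Theorem~\ref{thm:main}, both in the bound and in the class of graphs, and its proof is the closest to ours. It converts the permutations into ordered forests and the forests into nested intervals. The intervals come from $n$ layers, with power-of-two spacings and radii $\lfloor 2i\cdot 2^{\sqrt{2\log_2 i+4}}\rfloor$, and they are shown to fit by convexity and derivative estimates.

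We borrow ideas from these papers, but use none of their results. The stretched grid, its sparse diagonals, and the threshold of order $\sqrt n$ between light and heavy come from~\cite{FT}. The orientation rule $(*)$ in Lemma~\ref{lem:inside} appears in~\cite{BCDE}. Gordon~\cite{Gor} indexes points by intervals, and either keeps a dominant subinterval concentric with its parent or packs all subintervals from left to right; Lemma~\ref{lem:split} does the same.

Two things are new. First, an invariant that we call a \emph{frame} leads directly from intervals to a drawing, with no canonical ordering, permutations, forests, or analysis of crossing edges. Second, one spacing $k$ and the piecewise linear lengths $\max(w,2w-2k)$ reduce the packing estimates to adding up three lengths.

\paragraph{Organization.}
Section~\ref{sec:trees} recalls the recursive structure of planar 3-trees. Section~\ref{sec:set} describes $S_n$ in terms of intervals and establishes its properties. Section~\ref{sec:alg} gives the embedding.

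\section{Structure of Planar Three-Trees}\label{sec:trees}

We use the standard description of planar 3-trees as stacked triangulations: they are grown from the outer triangle by repeatedly inserting a vertex into a bounded face and joining it to the three corners (see, e.g.,~\cite[Section~2]{KV}). Thus a planar 3-tree $G$ with outer triangle $v_1v_2v_3$ is either this triangle alone, or its first inserted vertex $u$ divides it into three planar 3-trees
\[
G_1,\ G_2,\ G_3\qquad\text{with outer triangles}\qquad v_1v_2u,\quad v_1uv_3,\quad uv_2v_3,
\]
respectively. The \emph{weight} of $G$ is its number of bounded faces. In the first case it is $1$, and in the second it is the sum of the weights of $G_1$, $G_2$ and $G_3$. Each insertion adds two faces, so a planar 3-tree with $n$ vertices has weight $2n-5$.

\section{Construction of the Point Set}\label{sec:set}

Fix $n$, and let $k=\lceil\sqrt n\,\rceil$. By an \emph{interval} we mean a real interval $[a,b]$ with integer endpoints $a<b$. We write $I\prec J$ if $\max I\le\min J$.

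\paragraph{Slots.}
A positive integer $w$ is \emph{light} if $w\le 2k$, and \emph{heavy} otherwise. A \emph{$w$-slot} is
\begin{itemize}\itemsep 0pt
\item any interval of length $w$, if $w$ is light;
\item any interval of length $2w-2k$ whose midpoint is a multiple of $k$, if $w$ is heavy.
\end{itemize}
We call the slot light or heavy accordingly. In both cases its length is $\max(w,2w-2k)$. A light $w$-slot can start at every integer, and a heavy one at every integer congruent to $-w$ modulo $k$.

\paragraph{Points.}
To each interval we assign the point
\[
\tau([a,b])=(b,(4n)^a).
\]
An interval $[a,b]$ is a slot exactly when $b-a\le 2k$ or $2k\mid a+b$. Hence the set $S_n$ in~\eqref{eq:S} consists of the points $\tau(I)$ for all slots $I\subseteq[0,4n]$.

\subsection{Properties of Slots}

\begin{lemma}\label{lem:count}
The set $S_n$ has at most $16n^{3/2}+8n$ points.
\end{lemma}
\begin{proof}
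For a light slot in $[0,4n]$ there are at most $4n$ choices of left endpoint and $2k$ choices of length. For a heavy one there are at most $4n/k$ choices of midpoint and $2n$ choices of half-length. The total is at most $8nk+8n^2/k\le 16n^{3/2}+8n$.
\end{proof}

The length $2w-2k$ is chosen for the next lemma. The factor $2$ leaves room on both sides of a single heavy part, and the term $-2k$ pays for aligning several heavy parts.

\begin{lemma}\label{lem:split}
Let $w=w_1+w_2+w_3$ be a sum of positive integers. Every $w$-slot $J$ contains intervals $J_1\prec J_2\prec J_3$ such that $J_i$ is a $w_i$-slot for $i=1,2,3$.
\end{lemma}
\begin{proof}
Let $h$ be the number of indices $i$ for which $w_i$ is heavy.

If $h=0$, the three slots have total length $w$, and they fit side by side in $J$.

If $h=1$, let $w_i$ be the heavy term. Then $w$ is heavy too, so we may give $J_i$ the same midpoint as $J$. This leaves a margin of length $w-w_i$ on each side of $J_i$. The other two slots are light and have total length $w-w_i$, so they fit on whichever sides the order requires.

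If $h\ge2$, place $J_1$, $J_2$, $J_3$ one after another from the left end of $J$, each starting as early as possible. A light slot uses up length $w_i<2w_i$. A heavy slot, together with the gap before it, uses up less than $(2w_i-2k)+k=2w_i-k$. The total is less than $2w-hk\le 2w-2k$, which is the length of $J$.
\end{proof}

\subsection{Properties of the Stretched Points}

A triple $(A,B,C)$ of slots in $[0,4n]$ is a \emph{frame} of an interval $J$ if
\[
A\prec J\prec C\qquad\text{and}\qquad J\subseteq B.
\]

\begin{lemma}\label{lem:inside}
Let $(A,B,C)$ be a frame of $J$. Then $\tau(A)\tau(B)\tau(C)$ is a nondegenerate triangle, and its interior contains $\tau(I)$ for every interval $I$ that lies in the interior of $J$.
\end{lemma}
\begin{proof}
We first show that for all intervals $X,Y,Z\subseteq[0,4n]$,
\begin{equation}\tag{$*$}
\begin{gathered}
\text{if $\max X<\max Y$ and $\min X,\,\min Y<\min Z$,}\\
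\text{then $\tau(Z)$ lies strictly to the left of the directed line $\tau(X)\tau(Y)$.}
\end{gathered}
\end{equation}
The three points have integer $x$-coordinates in $[1,4n]$ and positive heights. Let $y$ be the larger of the heights of $\tau(X)$ and $\tau(Y)$. The line runs from left to right, and its slope has absolute value less than $y$. So over $[1,4n]$ it stays strictly below the height $y+(4n-1)y=4ny$. The height of $\tau(Z)$ is at least $4ny$, and $(*)$ follows.

Applied to $(A,B,C)$, rule $(*)$ shows that the triangle is nondegenerate and counterclockwise. If $I$ lies in the interior of $J$, then
\[
\max A<\max I<\max B\qquad\text{and}\qquad \min A,\,\min B<\min I<\min C.
\]
By $(*)$, the images of $(A,B,I)$, $(I,B,C)$ and $(A,I,C)$ are counterclockwise as well. In other words, $\tau(I)$ lies strictly to the left of all three directed sides $\tau(A)\tau(B)$, $\tau(B)\tau(C)$ and $\tau(C)\tau(A)$.
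\end{proof}

\section{Embedding Algorithm}\label{sec:alg}

We embed the graph from the outside in. Each part of weight $w$ receives a $w$-slot, and the only invariant is that its three corners come from a frame of that slot.

\begin{lemma}\label{lem:embed}
Let $G$ be a planar 3-tree of weight $w$ with outer triangle $v_1v_2v_3$, and let $(A,B,C)$ be a frame of a $w$-slot $J$. Then $G$ has a straight-line embedding on $S_n$, with the same outer triangle, in which $v_1$, $v_2$, $v_3$ are placed at $\tau(A)$, $\tau(B)$, $\tau(C)$, respectively.
\end{lemma}
\begin{proof}
We use induction on $w$. The triangle $\Delta=\tau(A)\tau(B)\tau(C)$ is nondegenerate by Lemma~\ref{lem:inside}, which settles the case $w=1$. For $w>1$, let $u$ and $G_1,G_2,G_3$ be as in Section~\ref{sec:trees}, and let $w_i$ be the weight of $G_i$. Choose slots $J_1\prec J_2\prec J_3$ in $J$ by Lemma~\ref{lem:split}, and place $u$ at $\tau(J_2)\in S_n$.

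Since $J_1$ and $J_3$ have positive length, $J_2$ lies in the interior of $J$. By Lemma~\ref{lem:inside}, $u$ is interior to $\Delta$, so the edges $uv_1$, $uv_2$, $uv_3$ cut $\Delta$ into three triangles with disjoint interiors. Directly from the definition of a frame, the invariant holds for each of them:
\[
\begin{array}{lll}
\text{for } G_1, \text{ with corners } v_1v_2u, & (A,B,J_2) & \text{is a frame of } J_1;\\[2pt]
\text{for } G_2, \text{ with corners } v_1uv_3, & (A,J_2,C) & \text{is a frame of } J_2;\\[2pt]
\text{for } G_3, \text{ with corners } uv_2v_3, & (J_2,B,C) & \text{is a frame of } J_3.
\end{array}
\]
By induction, each $G_i$ can be embedded on $S_n$ within its own triangle. The three embeddings together form the required embedding of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a planar 3-tree with $n$ vertices, so that $n\ge3$ and $G$ has weight $w=2n-5$. Let $J=[a,b]$ be the leftmost $w$-slot with $a\ge1$. If $w$ is light then $b=w+1$, and if $w$ is heavy then $b\le k+(2w-2k)$. Either way, $b\le 2w<4n$. Unit intervals are slots, so $([a-1,a],\,J,\,[b,b+1])$ is a frame of $J$. Now Lemma~\ref{lem:embed} embeds $G$ on $S_n$, and Lemma~\ref{lem:count} bounds the size of $S_n$.
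\end{proof}

\section{Conclusion}

A band along the diagonal of a stretched grid, together with every $2k$-th antidiagonal, is an $n$-universal set of size $O(n^{3/2})$ for planar 3-trees. The minimum size of such a set lies between $(1.293-o(1))n$ and $n^{1+o(1)}$~\cite{SSS,Gor}. To our knowledge, it is open whether $O(n)$ points suffice.

\begin{thebibliography}{9}
\itemsep 0pt

\bibitem{BCDE}
M.~J.~Bannister, Z.~Cheng, W.~E.~Devanny, and D.~Eppstein,
Superpatterns and universal point sets,
\emph{Journal of Graph Algorithms and Applications} {\bf 18} (2) (2014), 177--209.

\bibitem{BMN}
B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch,
Lower bounds for weak epsilon-nets and stair-convexity,
\emph{Israel Journal of Mathematics} {\bf 182} (2011), 199--228.

\bibitem{FPP}
H.~de~Fraysseix, J.~Pach, and R.~Pollack,
How to draw a planar graph on a grid,
\emph{Combinatorica} {\bf 10} (1) (1990), 41--51.

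\bibitem{FT}
R.~Fulek and C.~D.~T\'oth,
Universal point sets for planar three-trees,
arXiv:1212.6148.

\bibitem{Gor}
T.~Gordon,
Almost linear universal point sets for planar graphs,
arXiv:2609.10916, 2026.

\bibitem{KV}
J.~Kratochv\'{\i}l and M.~Vaner,
A note on planar partial 3-trees,
arXiv:1210.8113, 2012.

\bibitem{SSS}
M.~Scheucher, H.~Schrezenmaier, and R.~Steiner,
A note on universal point sets for planar graphs,
\emph{Journal of Graph Algorithms and Applications} {\bf 24} (3) (2020), 247--267.

\bibitem{Sch}
W.~Schnyder,
Embedding planar graphs on the grid,
in: \emph{Proc. 1st ACM-SIAM Symposium on Discrete Algorithms}, 1990, pp.~138--148.

\end{thebibliography}
\end{document}
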